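\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\arabic*)$}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lag}[1]{\mathfrak{#1}}
\newcommand{\U}{\mathcal U}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dd}{\,\mathrm d}

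\title{On the exact domain of the twisted Osborne identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the twisted Osborne identity for an arbitrary automorphism of a real reductive group, linear or not, and for every germane parabolic subalgebra. We also determine exactly the regular elements at which it holds. Huang (2025) obtained the identity for real parabolic subgroups and finite-order automorphisms preserving a splitting, at elements that contract the nilradical. Our proof is independent of that result.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a real reductive group with maximal compact subgroup $K$ and Cartan involution $\theta$. It may be disconnected or non-linear; see Subsection \ref{subsec:notation}. Let $\tau$ be any automorphism of the Lie group $G$, and let $\omega:G\to\C^\times$ be a continuous character.

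Let $\lag q=\lag l\oplus\lag u$ be a \emph{germane} parabolic subalgebra of the complexified Lie algebra $\lag g$. This means that the Levi factor $\lag l$ is defined over $\R$ and is $\theta$-stable. Real parabolic subalgebras and $\theta$-stable ones are the two extreme examples. Let $L\subseteq G$ be the common normalizer of $\lag l$ and $\lag u$. We suppose that $\tau$ preserves $\lag l$, $\lag u$ and $K$. The condition on $K$ is only a normalization. Cartan involutions preserving $\lag l$ are conjugate under $L$, so it can be met by composing $\tau$ with an inner automorphism from $L$.

A \emph{twisted representation} is a Casselman--Wallach representation $\pi$ of $G$ with a continuous invertible operator $\tau_\pi$ such that
\[\tau_\pi\,\pi(g)=\omega(g)\,\pi(\tau(g))\,\tau_\pi\qquad(g\in G).\]
Its twisted character is the distribution $f\mapsto\Tr(\pi(f)\tau_\pi)$. It is represented by a function $\Theta^\tau(\pi)$ that is analytic at the $\tau$-regular elements. Here $g$ is called \emph{$\tau$-regular} if $\Ad(g)\circ\tau$ is semisimple on $[\lag g,\lag g]$ and its fixed subalgebra there is abelian. If $V$ is the Harish-Chandra module of $\pi$, then $\tau_\pi$ also acts on the homology groups $H_q(\lag u,V)$.

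For a $\tau$-regular $m\in L$, the real fixed subalgebra of $\Ad(m)\circ\tau$ in $[\lag g,\lag g]$ lies in $\lag l$ and decomposes $\lag u$ into weight spaces. Let $\lag u_m^{\mathrm{re}}$ be the sum of those with real-valued weights. We define $L^\natural$ to be the set of $m\in L$ such that
\begin{itemize}
\item $m$ is $\tau$-regular in $G$, and
\item $\Ad(m)\circ\tau$ has no eigenvalue in the interval $(1,\infty)$ on $\lag u_m^{\mathrm{re}}$.
\end{itemize}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item Each $H_q(\lag u,V)$ is a Harish-Chandra module of $L$. Its globalization $H_q(\lag u,\pi)$ is therefore a twisted representation of $L$.
\item For every twisted representation $\pi$ and every $m\in L^\natural$,
\begin{equation}\label{eq:main}
\Theta^\tau(\pi)(m)=\frac{\sum_{q\geqslant0}(-1)^q\,\Theta^\tau\bigl(H_q(\lag u,\pi)\bigr)(m)}{\det_{\lag u}\bigl(1-\Ad(m)\circ\tau\bigr)}.
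\end{equation}
\item Let $\omega=1$, and let $\mathcal F$ be the compact manifold of all real parabolic subalgebras of $\lag g$. For $\pi=\mathrm C^\infty(\mathcal F)$, with the natural actions of $G$ and $\tau$, the identity \eqref{eq:main} fails at every $\tau$-regular $m\in L\smallsetminus L^\natural$.
\end{enumerate}
\end{thm}

Thus, for $\omega=1$, a $\tau$-regular element of $L$ satisfies \eqref{eq:main} for all $\pi$ if and only if it lies in $L^\natural$. It is enough to test $\tau$-stable irreducible representations, since a composition factor for $G\rtimes\langle\tau\rangle$ that is reducible under $G$ contributes zero to both sides.

The set $L^\natural$ contains all $\tau$-regular elements that contract $\lag u$, and it is usually much larger. If $\lag q$ is $\theta$-stable, or if $G$ is complex and $\tau$ is holomorphic, then $\lag u_m^{\mathrm{re}}=0$. In these cases \eqref{eq:main} holds at \emph{every} $\tau$-regular element of $L$.

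\subsection{Application}

The enlarged domain is big enough to recover the twisted character on every regular twisted conjugacy class that meets $L$.

\begin{cor}\label{cor:determine}
\begin{enumerate}
\item Every $\tau$-regular element of $L$ has the form $g^{-1}m\tau(g)$, with $m\in L^\natural$ and $g$ in the derived group of $G^\circ$.
\item A finite linear combination $\sum_i c_i\Theta^\tau(\pi_i)$ vanishes at all $\tau$-regular elements of $L$ if and only if $\sum_{i,q}(-1)^qc_i\,\Theta^\tau(H_q(\lag u,\pi_i))$ does.
\end{enumerate}
\end{cor}

So the Euler characteristic of $\lag u$-homology is a well-defined operation on twisted characters, and its kernel is known. For real parabolic subgroups, such an operation is the one compared with twisted endoscopic transfer in \cite[Section 1.1]{Hua25}.

\subsection{$p$-adic analogy}

Over a $p$-adic field, a character agrees with the character of the Jacquet module at sufficiently contracting elements. This is due to Casselman \cite{Cas77}, and to Rogawski \cite{Rog88} in the twisted case. Casselman's argument rests on compact open subgroups with an Iwahori factorization, and it is the model for our Section \ref{sec:asymptotic}. In place of the characteristic function of such a subgroup we use a product of test functions on $N$, $M$ and $\bar N$, where the two outer factors have many vanishing moments.

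\subsection{Existing results}

For $\tau=1$ and groups of inner type, the identity was proposed by Osborne \cite{Osb72}. Hecht and Schmid \cite[Theorem 3.6]{HS83} proved it for real parabolic subgroups. Their domain is larger than the contracting set, and $L^\natural$ is a twisted form of it. Vogan \cite[Theorem 8.1]{Vog79} proved it for $\theta$-stable parabolic subalgebras. Januszewski \cite{Jan14} combined the two cases for a class of germane parabolic subalgebras called constructible. We claim no novelty for these untwisted identities.

In the twisted case, Bergeron and Clozel \cite{BC13} treated a minimal parabolic subgroup. The closest result to ours is due to Huang \cite[Theorem 1.1]{Hua25}. It gives \eqref{eq:main} when $G$ is the group of real points of a connected reductive group, $\tau$ has finite order and preserves a splitting, $\omega=1$, $\lag q$ is real, and all eigenvalues of $\Ad(m)\circ\tau$ on $\lag u$ have modulus less than $1$. Theorem \ref{thm:main} removes each of these hypotheses, replacing the last by a necessary and sufficient condition. We have not found part (3) in the literature, even for $\tau=1$.

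The proofs in \cite{HS83,BC13,Hua25} use coherent continuation and the Langlands classification; ours uses neither. It does borrow several classical ideas. Reading the right side of \eqref{eq:main} as the character of a Jacquet module goes back to Casselman and to Hecht and Schmid. Estimating matrix coefficients by an ordinary differential equation follows Harish-Chandra, \cite{CM82} and \cite{Wal88}. The use of the $K$-character at elliptic elements is Harish-Chandra's, and changing a Borel subalgebra across a complex root is in the spirit of \cite{Vog79}.

\subsection{Organization}

Section \ref{sec:prelim} contains the algebraic part of the argument, including Theorem \ref{thm:main}(1). In Section \ref{sec:reduction} we reduce the remaining assertions to Propositions \ref{prop:elliptic}, \ref{prop:contract} and \ref{prop:flag}. These are proved in Sections \ref{sec:elliptic}, \ref{sec:asymptotic} and \ref{sec:flag} respectively.

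\section{Preliminaries}\label{sec:prelim}

We first list the results that we quote, and then prove two lemmas on homology. No automorphism appears in this section. The twisting will be carried by the non-identity components of $G$.

\subsection{Notation and standard facts}\label{subsec:notation}

Real Lie algebras carry a subscript $0$, which is dropped for their complexifications. A reductive group is understood as in \cite[Definition 4.29]{KV95}. In particular it has finitely many components and a Cartan decomposition $G=K\exp\lag s_0$, and the analytic subgroup $G_1$ with Lie algebra $[\lag g_0,\lag g_0]$ has finite center. We do not require $\Ad(G)$ to consist of inner automorphisms. The groups $L$ above are again reductive.

A Harish-Chandra module is a $(\lag g,K)$-module of finite length. We write $D_{\lag f}(g)=\det_{\lag f}(1-\Ad(g))$, and $Z(\lag g)$ for the center of $\U(\lag g)$. An element $\gamma\in G$ is \emph{regular} if $\Ad(\gamma)$ is semisimple and $\lag g^\gamma$ is abelian. The regular elements form an open dense set $G'$.

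\begin{fact}[\cite{Cas89}, {\cite[Chapter 11]{Wal92}}]\label{fact:CW}
A Harish-Chandra module $V$ has a Hilbert globalization. The space $V^\infty$ of smooth vectors is nuclear, and it is the unique smooth Fr\'echet globalization of moderate growth. Maps of Harish-Chandra modules extend continuously to these spaces.
\end{fact}

Consequently a smooth compactly supported density on $G$ defines a trace class operator from any Hilbert globalization of $V$ to any other.

\begin{fact}[{\cite[Theorems 2.1.1 and 2.4.1]{Bou87}}]\label{fact:char}
The character $\Theta(V)$ is locally integrable on $G$ and analytic on $G'$. For $\gamma\in G'$, the function $Z\mapsto(|D_{\lag g/\lag g^\gamma}|^{1/2}\Theta(V))(\gamma\exp Z)$ is an exponential polynomial near $0\in\lag g_0^\gamma$.
\end{fact}

Let $\lag v$ be the nilradical of a $\gamma$-stable Borel subalgebra. Near $Z=0$, the factor $|D_{\lag g/\lag g^\gamma}|^{1/2}$ is a constant multiple of $D_{\lag v}$ times an exponential. So Fact \ref{fact:char} also holds with $D_{\lag v}$ in its place.

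\begin{fact}\label{fact:hom}
Let $\lag q=\lag l\oplus\lag u$ be a parabolic subalgebra and $V$ a Harish-Chandra module.
\begin{enumerate}
\item If $Z(\lag g)$ acts on a $\lag g$-module $W$ through a finite-dimensional quotient, then so does $Z(\lag l)$ on $H_q(\lag u,W)$ (Casselman--Osborne; \cite[Theorem 7.56]{KV95}).
\item If $\lag q$ is real or $\theta$-stable, then $H_q(\lag u,V)$ is a Harish-Chandra module of $L$ (\cite[Proposition 2.24]{HS83}, \cite[Corollary 5.140]{KV95}).
\item If $\lag q$ is a minimal real parabolic subalgebra and $V\ne0$, then $V/\lag uV\ne0$ (Casselman; \cite[Section 3.8]{Wal88}).
\item If $\lag q$ is real, then $V\to\varprojlim_r V/\lag u^rV$ induces isomorphisms on $\lag u$-homology (\cite[Section 2]{HS83}; see also \cite[Section 2.1]{XY26}).
\end{enumerate}
\end{fact}

\subsection{Regular elements and chambers}\label{subsec:chambers}

Let $\gamma\in G'$ and $\lag z=\lag g^\gamma$. The centralizer $\lag t$ of $\lag z$ is a Cartan subalgebra, and $\lag t^\gamma=\lag z$; see \cite[Lemmas 2.1 and 2.3]{Hua25} and \cite[Theorem 7.5]{St68}. By the decomposition into elliptic and hyperbolic parts, we may conjugate $\gamma$ so that
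\[\gamma=k\exp X_\gamma,\qquad k\in K,\quad X_\gamma\in\lag s_0,\quad\Ad(k)X_\gamma=X_\gamma.\]
Then $k$ centralizes $\lag z$, and $\lag z_0=\lag c_0\oplus\lag a_0$ with $\lag c_0\subseteq\lag k_0$ and $X_\gamma\in\lag a_0\subseteq\lag s_0$. Put
\[S=\{k\exp(Y+X)\mid Y\in\lag c_0,\ X\in\lag a_0\},\qquad\lag z_\R=i\lag c_0\oplus\lag a_0.\]

The non-zero weights $\beta$ of $\lag z$ in $\lag g$ are the \emph{restricted roots}, so that $\lag g=\lag t\oplus\bigoplus\lag g_\beta$. They take real values on $\lag z_\R$. We call $\beta$ \emph{real} if it vanishes on $\lag c_0$, \emph{imaginary} if it vanishes on $\lag a_0$, and \emph{complex} otherwise. The eigenvalues of $s=k\exp(Y+X)$ on $\lag g_\beta$ are $\zeta e^{\beta(Y)}e^{\beta(X)}$, where $\zeta$ runs over the eigenvalues of $k$. The element $s$ is regular exactly when none of these equals $1$, and then $\lag g^s=\lag z$.

For $H\in\lag z_\R$ let $\lag l_H$ be its centralizer, $\lag u_H=\bigoplus_{\beta(H)>0}\lag g_\beta$, and $\lag q_H=\lag l_H\oplus\lag u_H$. Every parabolic subalgebra stable under a regular $s\in S$ is some $\lag q_H$. Indeed, it has an $s$-stable Levi decomposition $\lag l\oplus\lag u$, and we may take for $H$ the element of $\lag l\cap[\lag g,\lag g]$ dual to $\Tr_{\lag u}\circ\ad$ under the Killing form. This also shows that $\lag z\subseteq\lag l$ if $\gamma\in L$. In that case the conjugation above can be done inside $L$, and $S\subseteq L$.

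Let $\Psi$ be the set of real $\beta$ with $\lag g_\beta^k\ne0$. It is the root system of the $\theta$-stable reductive subalgebra $\lag h=\lag g^k\cap\lag g^{\lag c}$ with respect to its Cartan subalgebra $\lag z$. Hence $\Psi$ is reduced, and $\dim\lag g^k_\beta=1$ for $\beta\in\Psi$. We obtain:
\begin{equation}\label{eq:eigen}
\parbox{0.82\textwidth}{For real $\beta$, the element $k\exp(Y+X)$ has exactly one eigenvalue in $(1,\infty)$ on $\lag g_\beta$ if $\beta\in\Psi$ and $\beta(X)>0$, and it has none otherwise.}
\end{equation}

A \emph{chamber} $C$ is a component of the complement of the restricted root hyperplanes in $\lag z_\R$. For $H\in C$, the algebra $\lag n_C=\lag u_H$ is the nilradical of a Borel subalgebra. Let $\Psi_C$ be the set of $\beta\in\Psi$ that are positive on $C$, and put
\[S_C=\{k\exp(Y+X)\in S\cap G'\mid\beta(X)<0\text{ for all }\beta\in\Psi_C\}.\]
This is a non-empty open subset of $S$.

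\subsection{Crossing complex walls}

When the groups $H_q(\lag n_C,V)$ are finite-dimensional, $S$ acts on them through $K$ and the exponential of $\lag a_0$. We then define
\[\Phi_C(V)(s)=D_{\lag n_C}(s)^{-1}\sum_q(-1)^q\Tr\bigl(s\mid H_q(\lag n_C,V)\bigr)\qquad(s\in S\cap G').\]
Its numerator and denominator are exponential polynomials in $Y+X$.

Call $iY_0+X_0\in\lag z_\R$ \emph{generic} if it lies in a chamber, $\beta(Y_0)\neq0$ for all non-real $\beta$, $\beta(X_0)\ne0$ for all non-imaginary $\beta$, and the ratios $\beta(X_0)/\beta(iY_0)$ are distinct for non-proportional complex $\beta$. Generic points are dense. For such a point, the ray $iY_0+xX_0$, $x>0$, crosses only complex root hyperplanes, one at a time.

\begin{lem}\label{lem:wall}
For all chambers $C$ met by this ray, the groups $H_q(\lag n_C,V)$ are finite-dimensional, and the function $\Phi_C(V)$ is the same. In particular $\Phi_C(V)$ is defined for every chamber.
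\end{lem}

\begin{proof}
For small $x$, the algebra $\lag n_C$ contains the nilradical of the $\theta$-stable $\lag q_{iY_0}$. The restricted roots of $\lag l_{iY_0}$ are real, so $\lag n_C\cap\lag l_{iY_0}$ is the nilradical of a real Borel subalgebra of $\lag l_{iY_0}$. Fact \ref{fact:hom}(2), used twice, and the Hochschild--Serre spectral sequence give finite-dimensionality.

Now let the ray pass from $C$ to $C'$ at the point $H$, and assume that $H_*(\lag n_C,V)$ is finite-dimensional. The restricted roots vanishing at $H$ are the multiples of one complex $\beta$, which we choose with $\beta(iY_0)>0$. Then
\[\lag n_C=\lag v\oplus\lag u_H,\qquad\lag n_{C'}=\lag v'\oplus\lag u_H,\]
where $\lag v$ and $\lag v'$ correspond to the positive and the negative multiples of $\beta$. Since $(\theta\beta)(H)=2\beta(iY_0)>0$, we have $\theta\lag v\subseteq\lag u_H$. Put $W_j=H_j(\lag u_H,V)$.

For $E\in\lag v$, the element $E+\theta E$ lies in $\lag k\cap\lag q_H$ and acts on $W_j$ as $E$ does. It is a sum of eigenvectors of $\ad(iY_0)$ with positive eigenvalues. Each vector of $\bigwedge\lag u_H\otimes V$ lies in a finite-dimensional subspace stable under $\lag k\cap\lag q_H$, an algebra that contains $iY_0$. Hence $W_j$ is the union of the subspaces $W_j^{(r)}$ killed by $\lag v^r$.

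We show by descending induction on $j$ that
\begin{enumerate}[label=(\alph*)]
\item $W_j$ is a direct sum of finite-dimensional generalized $\lag z$-weight spaces;
\item $H_*(\lag v,W_j)$ and $H_*(\lag v',W_j)$ are finite-dimensional.
\end{enumerate}
Let $d=\dim\lag v$, and consider the spectral sequence $E^2_{i,j}=H_i(\lag v,W_j)\Rightarrow H_{i+j}(\lag n_C,V)$. No differential arrives at position $(d,j)$. Those leaving it land in rows $j'>j$, which are finite-dimensional by induction. So $E^2_{d,j}\cong W_j^{(1)}\otimes\bigwedge^d\lag v$ is finite-dimensional. The $\lag z$-equivariant injections
\[W_j^{(r+1)}/W_j^{(r)}\hookrightarrow\Hom\bigl(\lag v^{\otimes r},W_j^{(1)}\bigr)\]
now give (a), because a given weight occurs on the right for only finitely many $r$. By (a), the groups in (b) have finite-dimensional weight spaces. By Fact \ref{fact:hom}(1), used twice, they have finitely many weights. This proves (b), and so $H_*(\lag n_{C'},V)$ is finite-dimensional.

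For a module $W$ as in (a), form the formal sum $\ch W=\sum_\nu\Tr(k\mid W_\nu)e^\nu$. The Euler--Poincar\'e principle in each weight gives
\[\sum_i(-1)^i\ch H_i(\lag v,W_j)=D_{\lag v}\ch W_j,\qquad\sum_i(-1)^i\ch H_i(\lag v',W_j)=D_{\lag v'}\ch W_j,\]
where $D_{\lag v}$ and $D_{\lag v'}$ are regarded as finite sums of exponentials on $\lag z$. Multiplying crosswise, we get an identity of finite sums
\[D_{\lag v'}\sum_i(-1)^i\ch H_i(\lag v,W_j)=D_{\lag v}\sum_i(-1)^i\ch H_i(\lag v',W_j).\]
Take the alternating sum over $j$ and divide by $D_{\lag v}D_{\lag v'}D_{\lag u_H}$. The result is $\Phi_C(V)=\Phi_{C'}(V)$.
\end{proof}

\subsection{Finite length}

The next lemma is Theorem \ref{thm:main}(1).

\begin{lem}\label{lem:length}
If $\lag q$ is germane, then $W_j=H_j(\lag u,V)$ is a Harish-Chandra module of $L$.
\end{lem}

\begin{proof}
By Fact \ref{fact:hom}(1), the $W_j$ are killed by an ideal $J\subseteq Z(\lag l)$ of finite codimension. Consider the category of $(\lag l,K\cap L^\circ)$-modules killed by $J$. By Harish-Chandra's theorems it has finitely many simple objects, and its finitely generated objects have finite length. Choose a finite-dimensional representation $E$ of $K\cap L^\circ$ that shares a type with every simple object. Then $(\U(\lag l)/J\U(\lag l))\otimes_{\U(\lag k\cap\lag l)}E$ is a projective generator of finite length. So the category is equivalent to the category of modules over a finite-dimensional algebra. In particular, an object has finite length as soon as its largest semisimple quotient does.

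Let $\lag v$ be the nilradical of a Borel subalgebra of $\lag l$ that lies in a minimal real parabolic subalgebra and contains a real $\theta$-stable Cartan subalgebra. The functor $H_0(\lag v,-)$ is right exact, and by Fact \ref{fact:hom}(3) it kills no simple object. It therefore suffices to show that $H_0(\lag v,W_j)$ is finite-dimensional.

We use induction on $j$ and the spectral sequence $E^2_{i,j}=H_i(\lag v,W_j)\Rightarrow H_{i+j}(\lag v\oplus\lag u,V)$. Both $\lag v$ and $\lag v\oplus\lag u$ have the form $\lag n_C$, for a regular element of $L^\circ$. By Lemma \ref{lem:wall} for $G$, the abutment is finite-dimensional. By induction and Lemma \ref{lem:wall} for $L$, so are the rows $j'<j$. No differential leaves position $(0,j)$, and those arriving there come from these rows. Hence $E^2_{0,j}$ is finite-dimensional.
\end{proof}

Suppose that $\lag q=\lag q_H$ is germane and that $H$ lies in the closure of $C$. Then $C$ determines a chamber for $L$, with corresponding function $\Phi^L_C$. The Hochschild--Serre spectral sequence gives
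\begin{equation}\label{eq:stages}
\Phi_C(V)=D_{\lag u}^{-1}\sum_q(-1)^q\,\Phi^L_C\bigl(H_q(\lag u,V)\bigr).
\end{equation}

\section{Reduction}\label{sec:reduction}

We first remove $\tau$ and $\omega$ by passing to a disconnected group. We then deduce the resulting statement from three propositions.

\subsection{Reformulation for disconnected groups}\label{subsec:reform}

For a germane $\lag q$, put
\[\Theta_{\lag u}(V)=D_{\lag u}^{-1}\sum_q(-1)^q\,\Theta\bigl(H_q(\lag u,V)\bigr)\qquad\text{on }L\cap G'.\]
In the next statement, $L^\natural$ is defined with $\tau=1$, and $V_{\mathcal F}$ is the Harish-Chandra module of $\mathrm C^\infty(\mathcal F)$.

\begin{thm}\label{thm:new}
Let $G$ be any reductive group and $\gamma\in L\cap G'$. If $\gamma\in L^\natural$, then $\Theta(V)(\gamma)=\Theta_{\lag u}(V)(\gamma)$ for all $V$. If $\gamma\notin L^\natural$, this fails for $V=V_{\mathcal F}$.
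\end{thm}

\begin{proof}[Proof that Theorem \ref{thm:new} implies Theorem \ref{thm:main}]
Let $L_1=L\cap G_1$ and $K_1=K\cap G_1$. Write a given $m\in L$ as $m_1m_0$, where $m_1\in L_1$ and $m_0$ is the product of an element of $K\cap L$ and a central element of $G^\circ$. Put $\sigma=\Ad(m_0)\circ\tau$ and $\sigma_\pi=\pi(m_0)\tau_\pi$. Since $\omega$ is trivial on $G_1$, the pair $(\pi|_{G_1},\sigma_\pi)$ is a representation of $G_1\rtimes\Z$, where the generator of $\Z$ acts by $\sigma$ and is also denoted by $\sigma$.

The center of $G^\circ$ acts on $V$, and on its homology groups, through a finite-dimensional algebra. So these modules have finite length for $G_1$ and $L_1$ respectively. By Fubini's theorem the twisted characters in \eqref{eq:main} can be computed coset by coset: on $G_1m_0$ and $L_1m_0$ they are the $\sigma$-twisted characters for $G_1$ and $L_1$.

The outer automorphism group of $G_1$ is finite, so $\sigma^d=\Ad(y)$ on $G_1$ for some $d\geqslant1$ and $y\in G_1$. Since $\sigma$ preserves $K_1$, $\lag l$ and $\lag u$, we have $y\in K_1\cap L_1$. The element $y^{-1}\sigma^d$ of $G_1\rtimes\Z$ centralizes $G_1$, and it commutes with $\sigma$ modulo the finite center of $G_1$. Some positive power $z$ of it is therefore central. The quotient
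\[G^+=(G_1\rtimes\Z)/\langle z\rangle\]
is a reductive group with identity component $G_1$.

Both sides of \eqref{eq:main} are additive in exact sequences, so we may assume that the representation of $G_1\rtimes\Z$ is irreducible. Then $z$ acts by a scalar. Rescaling $\sigma_\pi$ multiplies both sides by the same constant, so we may assume that $z$ acts trivially. Now \eqref{eq:main} is the identity of Theorem \ref{thm:new} for $G^+$ at $\gamma=m_1\sigma$, and the two definitions of $L^\natural$ agree. For part (3) no rescaling is needed, because $z$ acts trivially on $\mathcal F$.
\end{proof}

The same reduction shows that Fact \ref{fact:char} gives the regularity of $\Theta^\tau(\pi)$ asserted in the Introduction.

\subsection{Three propositions}

We keep the notation of Subsection \ref{subsec:chambers}.

\begin{prop}\label{prop:elliptic}
If all restricted roots are imaginary, then $\Theta(V)=\Phi_C(V)$ on $S\cap G'$ for every chamber $C$.
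\end{prop}

\begin{prop}\label{prop:contract}
Let $H\in\lag s_0$, let $M$ be its centralizer in $G$, and let $\lag n$ be the sum of the negative eigenspaces of $\ad H$. If $m_0\in M\cap G'$ and all eigenvalues of $m_0$ on $\lag n$ have modulus less than $1$, then $\Theta(V)(m_0)=\Theta_{\lag n}(V)(m_0)$.
\end{prop}

\begin{prop}\label{prop:flag}
If $\gamma\notin S_C$, then $\Theta(V_{\mathcal F})(\gamma)\ne\Phi_C(V_{\mathcal F})(\gamma)$.
\end{prop}

The first two propositions give the identity for Borel subalgebras.

\begin{lem}\label{lem:Borel}
For every chamber $C$ and every $V$, we have $\Theta(V)=\Phi_C(V)$ on $S_C$.
\end{lem}

\begin{proof}
Take a generic $iY_0+X_0\in C$ and move along the ray $iY_0+xX_0$ to large $x$. This does not change $\Psi_C$, and by Lemma \ref{lem:wall} it does not change $\Phi_C(V)$. So we may assume that $X_0$ lies in the closure of $C$.

Let $H=-X_0$, and let $M$ and $\lag n=\lag u_{X_0}$ be as in Proposition \ref{prop:contract}. All restricted roots of $\lag m$ are imaginary. Consider the open convex cones
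\[\lag a^-=\{X\in\lag a_0\mid\beta(X)<0\text{ whenever }\beta(X_0)>0\}\ \subseteq\ \lag a_C^-=\{X\in\lag a_0\mid\beta(X)<0\text{ for }\beta\in\Psi_C\}.\]
The first contains $-X_0$. If $s=k\exp(Y+X)$ is regular and $X\in\lag a^-$, then $s$ contracts $\lag n$. Proposition \ref{prop:contract}, Proposition \ref{prop:elliptic} for $M$, and \eqref{eq:stages} then give $\Theta(V)(s)=\Phi_C(V)(s)$.

Fix $Y\in\lag c_0$ such that $k\exp Y$ has no eigenvalue $1$ on $\lag g_\beta$ for any non-real $\beta$. Such $Y$ are dense. Then $k\exp(Y+X)$ is regular for \emph{all} $X\in\lag a_C^-$. Both functions are analytic in $X$ on this convex set, and they agree on $\lag a^-$, so they agree throughout. Continuity in $Y$ finishes the proof.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:new}]
Conjugate $\gamma$ in $L$ as in Subsection \ref{subsec:chambers}, and write $\lag q=\lag q_H$. Choose a generic $H'$ close to $-X_\gamma$, and let $C$ be the chamber containing $H+\varepsilon H'$ for small $\varepsilon>0$. No $\beta\in\Psi$ vanishes at $X_\gamma$, because $\gamma$ is regular. Hence $\beta(X_\gamma)<0$ for all $\beta\in\Psi_C$ with $\beta(H)=0$.

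Lemma \ref{lem:Borel} therefore applies at $\gamma$ to the group $L$, and \eqref{eq:stages} gives
\begin{equation}\label{eq:rhs}
\Theta_{\lag u}(V)(\gamma)=\Phi_C(V)(\gamma).
\end{equation}
The other elements of $\Psi_C$ are the $\beta\in\Psi$ that occur in $\lag u$. So by \eqref{eq:eigen}, $\gamma\in L^\natural$ if and only if $\gamma\in S_C$. The two assertions now follow from Lemma \ref{lem:Borel} and Proposition \ref{prop:flag}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:determine}]
By Subsection \ref{subsec:reform} we may work in $G^+$, with $\gamma$ and $C$ as in the preceding proof. The roots in $\Psi$ are real roots of $\lag h_0$. So their Weyl group is realized in the analytic subgroup with Lie algebra $\lag h_0\cap\lag k_0$, which centralizes $k$. For a suitable $w$ in this Weyl group, the conjugate $k\exp(wX_\gamma)$ of $\gamma$ lies in $S_C\subseteq L^\natural$. This proves (1).

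The ``if'' part of (2) follows from (1) and Theorem \ref{thm:main}. Conversely, suppose that $\sum c_i\Theta(V_i)$ vanishes on $S\cap G'$. Then $\sum c_i\Phi_C(V_i)$ vanishes on $S_C$, and its numerator is an exponential polynomial, so it vanishes identically. Now apply \eqref{eq:rhs}.
\end{proof}

\section{The character at elliptic elements}\label{sec:elliptic}

In this section we prove Proposition \ref{prop:elliptic}. We may assume that $G$ is generated by $G^\circ$ and $k$, and that $V$ is irreducible. Then $\exp\lag a_0$ is central and acts by scalars, so it suffices to treat a regular $s\in S\cap K$.

The algebra $\lag n=\lag n_C$ is $\theta$-stable. The centralizer $\lag t\cap\lag k$ of $\lag c$ in $\lag k$ is a Cartan subalgebra of $\lag k$, and $\lag n_c=\lag n\cap\lag k$ is the nilradical of a Borel subalgebra of $\lag k$ containing it. Let $T$ be the common normalizer of $\lag t$ and $\lag n$ in $K$. It is a compact group containing $s$, and $T^\circ$ is a maximal torus of $K$. Write $V=\bigoplus V_\delta$ for the decomposition into $K$-isotypic parts, $\chi_\delta$ for the character of $V_\delta$, and $|\delta|$ for the norm of a highest weight of $\delta$. The dimension of $V_\delta$ is bounded by a polynomial in $|\delta|$.

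\subsection{The algebraic side}

Consider the virtual representations of $T$
\[E_\delta=\sum_{i,j}(-1)^{i+j}\,H_i(\lag n_c,V_\delta)\otimes{\textstyle\bigwedge^j}(\lag n/\lag n_c).\]
The character of $E_\delta$ is $D_{\lag n}\chi_\delta$. By Kostant's theorem, each weight of $T^\circ$ in any term of $E_\delta$ has norm $|\delta|+O(1)$. So each irreducible representation of $T$ occurs in these terms for only finitely many $\delta$. Also $\sum_\delta D_{\lag n}\chi_\delta$ converges as a distribution on $T$.

The Hochschild--Serre spectral sequence for the subalgebra $\lag n_c\subseteq\lag n$ has $E^1$-terms $H_i(\lag n_c,V\otimes\bigwedge^j(\lag n/\lag n_c))$, and it converges to $H_*(\lag n,V)$. The module $\bigwedge^j(\lag n/\lag n_c)$ has a $T$-stable filtration with trivial action of $\lag n_c$ on the quotients. Taking Euler characteristics in each $T$-isotypic part, we obtain an equality of distributions on $T$:
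\begin{equation}\label{eq:Kalg}
\sum_\delta D_{\lag n}\chi_\delta=\sum_q(-1)^q\Tr\bigl(\,\cdot\mid H_q(\lag n,V)\bigr).
\end{equation}

\subsection{The analytic side}

Let $\psi$ be a smooth density on $K$ supported in $K\cap G'$. On a Hilbert globalization, $\pi(\psi)$ is of trace class, so $g\mapsto\Tr(\pi(\psi)\pi(g))$ is continuous on $G$. As a distribution it equals $\int_K\Theta(V)(xg)\,\psi(x)$, which is continuous for $g$ near $1$. Setting $g=1$, we find that $\sum_\delta\chi_\delta=\Theta(V)$ as distributions on $K\cap G'$.

The conjugation map $K\times T\to K$ is a submersion at $(1,s)$, since $1-\Ad(s)$ is invertible on $\lag k/(\lag t\cap\lag k)$. All the functions involved are invariant under conjugation. Hence $\sum_\delta\chi_\delta=\Theta(V)$ also holds as distributions on a neighborhood of $s$ in $T$. Comparison with \eqref{eq:Kalg} gives $\Theta(V)(s)=\Phi_C(V)(s)$. This proves Proposition \ref{prop:elliptic}.

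\section{Asymptotics of the character}\label{sec:asymptotic}

In this section we prove Proposition \ref{prop:contract}. We evaluate one trace asymptotically in two ways, first from the function $\Theta(V)$ and then from the quotient $V/\lag n^rV$.

\subsection{Setting}

Scale $H$ so that its eigenvalues on $\lag n$ are at most $-1$, and put $a_t=\exp(tH)$ for $t\geqslant0$. Let $\bar{\lag n}=\theta\lag n$, let $N$ and $\bar N$ be the corresponding groups, and let $P=MN$. Put $W_r=V/\lag n^rV$. By Fact \ref{fact:hom}(2) this is a Harish-Chandra module of $M$, since $\lag n^iV/\lag n^{i+1}V$ is a quotient of $\lag n^{\otimes i}\otimes V/\lag nV$. Fix a Hilbert globalization $(\pi,\mathcal H)$ of $V$.

Note that $H\in\lag g_0^{m_0}\subseteq\lag m_0$. For $Z$ in a small ball $B\subset\lag g^{m_0}_0$ about $0$, the elements $m_0\exp(Z)a_t$ are regular and contract $\lag n$. Apply Fact \ref{fact:char} to an $m_0$-stable Borel subalgebra whose nilradical $\lag v$ contains $\lag n$. By analytic continuation, $(D_{\lag v}\Theta(V))(m_0\exp Z)$ is a single exponential polynomial on $B+\R_{\geqslant0}H$. The factor $D_{\lag v/\lag n}$ does not vanish there, and it is constant in the direction of $H$. The $M$-conjugates of $m_0\exp B$ contain an open neighborhood $U$ of $m_0$ in $M$. Hence there is a non-zero polynomial $p_0$ with
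\begin{equation}\label{eq:ode0}
p_0(\partial_t)\,\bigl(D_{\lag n}\Theta(V)\bigr)(ma_t)=0\qquad(m\in U,\ t\geqslant0).
\end{equation}

For each $r\geqslant1$ there is also a non-zero polynomial $p_r$ with
\begin{equation}\label{eq:oder}
p_r(H)\in\lag n^r\U(\lag g)+\Ann V.
\end{equation}
For $r=1$ this holds because $H\in Z(\lag m)$, and $Z(\lag m)$ is finite over the image of the Harish-Chandra projection $Z(\lag g)\to Z(\lag m)$ along $\lag n\U(\lag g)$. The general case follows by induction, since $p_1(H-\mu)u=u\,p_1(H)$ when $u\in\U(\lag n)$ has weight $\mu$ under $\ad H$.

Choose a constant $c$, independent of $r$, such that
\begin{itemize}
\item $\|\pi(a_t)\|=O(e^{ct})$ on $\mathcal H$;
\item $c$ exceeds the real parts of the roots of $p_0$, and of the eigenvalues of $H$ on $W_1$ and hence on every $W_r$;
\item for no $r\geqslant1$ is $c-r$ the real part of a root of $p_r$.
\end{itemize}
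The last condition excludes only countably many values.

Now fix $r$. Choose smooth compactly supported densities $\phi_N$ on $\lag n_0$ and $\phi_{\bar N}$ on $\bar{\lag n}_0$ that integrate every polynomial of degree less than $r$ to its value at $0$. We transport them to $N$ and $\bar N$ by the exponential map. Let $\phi$ be a smooth density on $M$ with compact support in $U$. The multiplication $N\times M\times\bar N\to G$ is an open embedding, so
\[F=\phi_N*\phi*\phi_{\bar N}\]
is a smooth compactly supported density on $G$. All estimates below are for $t\to\infty$, with constants that may depend on $r$ and $\phi$.

\subsection{The trace from the character}

\begin{lem}\label{lem:geom}
$\displaystyle\Tr\bigl(\pi(F)\pi(a_t)\bigr)=\int_M\Theta(V)(ma_t)\,\phi(m)+O(e^{(c-r)t})$.
\end{lem}

\begin{proof}
The trace is the integral of $\Theta(V)(nma_t\bar y)$ against $\phi_N(n)\phi(m)\phi_{\bar N}(\bar n)$, where $\bar y=a_t^{-1}\bar na_t$. We conjugate $nma_t\bar y$ into $M$.

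For $\bar y\in\bar N$ near $1$ and $n'$ in a compact subset of $N$, write $\bar yn'=\nu\kappa\bar\nu$ with $\nu\in N$, $\kappa\in M$ and $\bar\nu\in\bar N$. These depend smoothly on $(\bar y,n')$, and $\kappa=1$ when $\bar y=1$. For $A\in\End(\lag n_0)$ consider the equation
\[n'=n\cdot m\exp\bigl(A\log\nu(\bar y,n')\bigr)m^{-1}.\]
At $A=0$ it reads $n'=n$. By the implicit function theorem it has a solution $n'$ that is smooth in $(n,m,\bar y,A)$, for $(n,m)$ near the support of $\phi_N\otimes\phi$ and $(\bar y,A)$ near $(1,0)$.

Take $A=\Ad(a_t)|_{\lag n_0}$, which tends to $0$. Then
\[n'^{-1}(nma_t\bar y)\,n'=\bigl(n'^{-1}n\,m\,(a_t\nu a_t^{-1})\,m^{-1}\bigr)\,m\kappa a_t\bar\nu=m\kappa a_t\bar\nu.\]
For large $t$ we have $m\kappa\in U$, so $1-\Ad(m\kappa a_t)$ is invertible on $\bar{\lag n}$. The last element is therefore $\bar N$-conjugate to $m\kappa a_t$, and
\[\Theta(V)(nma_t\bar y)=\Theta(V)(m\kappa a_t).\]
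Here $m\kappa$ is a smooth function of $(n,m,\bar y,A)$ that equals $m$ when $\bar y=1$.

By \eqref{eq:ode0}, $(D_{\lag n}\Theta(V))(ma_t)$ is a finite sum of terms $b(m)t^ie^{\lambda t}$, with $b$ smooth and $p_0(\lambda)=0$. All $m$-derivatives of $D_{\lag n}(ma_t)^{-1}$ are bounded for $t\geqslant0$, locally uniformly on $U$. So every $m$-derivative of $\Theta(V)(ma_t)$ is $O(e^{ct})$, locally uniformly on $U$.

Expand $\Theta(V)(m\kappa a_t)$ by Taylor's formula in $\log\bar y=\Ad(a_t^{-1})\log\bar n$, which is $O(e^{-t})$. The terms of degree less than $r$ form a polynomial in $\log\bar n$, whose integral against $\phi_{\bar N}$ is $\Theta(V)(ma_t)$. The remainder is $O(e^{(c-r)t})$. Since $\phi_N$ has integral $1$, the lemma follows.
\end{proof}

\subsection{The trace from the Jacquet module}

\begin{lem}\label{lem:spec}
$\displaystyle\Tr\bigl(\pi(F)\pi(a_t)\bigr)=\int_M\Theta(W_r)(ma_t)\,\phi(m)+O(e^{(c-r)t})$.
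\end{lem}

\begin{proof}
\emph{Step 1: a Hilbert model of $W_r$.}
Let $\mathcal H_l$ be the Hilbert space of $l$ times differentiable vectors in $\mathcal H$. It is again a globalization of $V$. Let $\mathcal K_l$ be the closure of $\lag n^rV$ in $\mathcal H_l$. It is also the closure of $\lag n^rV^\infty$, so it is $P$-stable. Let $\varpi$ be the representation of $P$ on $\mathcal W_l=\mathcal H_l/\mathcal K_l$.

By Fact \ref{fact:CW}, $W_r^\infty$ is a smooth representation of $P$. Frobenius reciprocity gives a map $V\to\Ind_P^GW_r^\infty$, which extends continuously to $V^\infty$ by Fact \ref{fact:CW} again. Evaluating at $1$, we see that $V\to W_r$ extends to a continuous map $V^\infty\to W_r^\infty$. For a Hilbert norm on $W^\infty_r$, this map is bounded by the norm of some $\mathcal H_{l_0}$. Hence $V\cap\mathcal K_l=\lag n^rV$ for $l\geqslant l_0$. So $W_r$ embeds densely in $\mathcal W_l$, and since $W_r$ is admissible, $\mathcal W_l$ is a Hilbert globalization of it.

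Using \eqref{eq:oder}, write $p_r(H)=\sum_iu_iu_i'$ on $V$. Here $u_i'\in\U(\lag g)$, and $u_i\in\lag n^r$ has weight $\mu_i\leqslant-r$. Fix $l\geqslant l_0+r$ larger than the degrees of $p_r$ and of all $u_i'$. Let $\Pi$ be the orthogonal projection of $\mathcal H_l$ onto $\mathcal K_l$. Let $j:\mathcal H_l\to\mathcal W_l$ be the quotient map, and $\iota:\mathcal W_l\to\mathcal K_l^\perp$ its isometric section. Regard $f(t)=\pi(F)\pi(a_t)$ as a trace class operator on $\mathcal H_l$. Since $1=\Pi+\iota j$,
\begin{equation}\label{eq:split}
\Tr f(t)=\Tr\bigl(f(t)\Pi\bigr)+\Tr\bigl(jf(t)\iota\bigr).
\end{equation}

\emph{Step 2: the first term is small.}
We have
\[p_r(\partial_t)f(t)=\sum_ie^{\mu_it}\,\pi(F)\pi(u_i)\circ\pi(a_t)\circ\pi(u_i').\]
Here $\pi(u_i'):\mathcal H_l\to\mathcal H$ is bounded, and $\pi(F)\pi(u_i):\mathcal H\to\mathcal H_l$ is of trace class. So the right side is $O(e^{(c-r)t})$ in trace norm.

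Factor $p_r$ into linear factors and integrate one factor at a time. Since no root has real part $c-r$, this gives
\[f(t)=f_0(t)+O(e^{(c-r)t})\]
in trace norm, where $f_0$ is an operator-valued exponential polynomial whose exponents all have real part greater than $c-r$.

Let $w\in V$, and let $u\in\lag n^r$ have weight $\mu\leqslant-r$. Then
\[f(t)uw=e^{\mu t}\pi(F)\pi(u)\pi(a_t)w=O(e^{(c-r)t}).\]
So the exponential polynomial $f_0(t)uw$ is also $O(e^{(c-r)t})$, and it must vanish. By continuity $f_0(t)\Pi=0$. Hence $\Tr(f(t)\Pi)=O(e^{(c-r)t})$.

\emph{Step 3: the second term.}
For $Y\in\lag n_0$ and $w$ in the image of $V^\infty$, the vector $\varpi(\exp Y)w$ is a polynomial in $Y$ of degree less than $r$. So $\varpi(\phi_N)=1$, and
\[jf(t)\iota=\varpi(\phi)\varpi(a_t)\,j\,R_t\,\iota,\qquad R_t=\int_{\bar N}\pi(a_t^{-1}\bar na_t)\,\phi_{\bar N}(\bar n).\]
By Taylor's formula and the choice of $\phi_{\bar N}$, the operator $R_t-1:\mathcal H_l\to\mathcal H_{l-r}$ has norm $O(e^{-rt})$. Hence so does $jR_t\iota-1:\mathcal W_l\to\mathcal W_{l-r}$.

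The element $H$ satisfies a polynomial equation on $W_r$ whose roots have real part less than $c$. Therefore $\varpi(\phi)\varpi(a_t)$ is a finite sum of terms $t^ie^{\lambda t}\varpi(\phi')$, with $\operatorname{Re}\lambda<c$ and $\phi'$ a derivative of $\phi$ along $H$ up to linear combination. Both $\mathcal W_{l-r}$ and $\mathcal W_l$ globalize $W_r$. So, as an operator from $\mathcal W_{l-r}$ to $\mathcal W_l$, this sum has trace norm $O(e^{ct})$. It follows that
\[\Tr\bigl(jf(t)\iota\bigr)=\Tr\bigl(\varpi(\phi)\varpi(a_t)\bigr)+O(e^{(c-r)t}).\]
Together with \eqref{eq:split} and Step 2, this is the lemma.
\end{proof}

\subsection{Passage to the exact identity}

\begin{proof}[Proof of Proposition \ref{prop:contract}]
By Lemmas \ref{lem:geom} and \ref{lem:spec}, for every $r$ and $\phi$,
\[\int_M\bigl(\Theta(V)-\Theta(W_r)\bigr)(ma_t)\,\phi(m)=O(e^{(c-r)t}).\]
Now $D_{\lag n}(ma_t)$ is a finite sum $\sum d_\mu(m)e^{\mu t}$, with $d_\mu$ smooth and $\mu\leqslant0$. Apply the estimate to each $d_\mu\phi$. The standard complex $\bigwedge\lag n\otimes W_r$ consists of Harish-Chandra modules of $M$, so $D_{\lag n}\Theta(W_r)=\sum(-1)^q\Theta(H_q(\lag n,W_r))$. We obtain
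\begin{equation}\label{eq:approx}
\int_M\Bigl(D_{\lag n}\Theta(V)-\sum_q(-1)^q\Theta\bigl(H_q(\lag n,W_r)\bigr)\Bigr)(ma_t)\,\phi(m)=O(e^{(c-r)t}).
\end{equation}

Fix $R>0$. The eigenvalues of $H$ on $\lag n^iV/\lag n^{i+1}V$ have real part less than $c-i$. So the part of $\bigwedge\lag n\otimes W_r$ with eigenvalues of real part at least $-R$ is independent of $r$ for large $r$. By Fact \ref{fact:hom}(4), its homology is the corresponding part of $H_*(\lag n,V)$. The other generalized eigenspaces contribute $O(e^{-Rt})$ to the characters. Taking $r$ large in \eqref{eq:approx}, we conclude that
\[E(t)=\int_M\Bigl(D_{\lag n}\Theta(V)-\sum_q(-1)^q\Theta\bigl(H_q(\lag n,V)\bigr)\Bigr)(ma_t)\,\phi(m)\]
is $O(e^{-Rt})$ for every $R$.

By \eqref{eq:ode0}, $E$ is an exponential polynomial on $t\geqslant0$. It is therefore identically zero. Setting $t=0$ and varying $\phi$ proves the identity on $U$, and in particular at $m_0$.
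\end{proof}

\section{The character of the flag module}\label{sec:flag}

In this section we prove Proposition \ref{prop:flag}. The manifold $\mathcal F$ is a finite union of real flag manifolds of $G^\circ$, so $V_{\mathcal F}$ is a Harish-Chandra module.

\subsection{Evaluation at regular points}

By Subsection \ref{subsec:chambers}, the fixed points of a regular $s\in S$ on $\mathcal F$ are the real algebras among the $\lag q_H$. If $\lag q_H$ is real, then it equals $\lag q_{H+\bar H}$. So the fixed points form the finite set
\[\mathcal P=\{\lag q_H\mid H\in\lag a_0\},\]
which does not depend on $s$. The tangent space at $\lag p\in\mathcal P$ is dual to the real nilradical of $\lag p$, whose complexification we denote by $\lag n(\lag p)$. All the fixed points are thus non-degenerate. The Atiyah--Bott formula for the character of a space of functions \cite[Section 5]{AB68} gives
\begin{equation}\label{eq:AB}
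\Theta(V_{\mathcal F})(s)=\sum_{\lag p\in\mathcal P}|D_{\lag n(\lag p)}(s)|^{-1}.
\end{equation}

Let $\lag p=\lag q_H$ with $H\in\lag a_0$, and let $s=k\exp(Y+X)$. The non-real restricted root spaces in $\lag n(\lag p)$ come in complex conjugate pairs, so they contribute a positive factor to $D_{\lag n(\lag p)}(s)$. By \eqref{eq:eigen}, the sign of $D_{\lag n(\lag p)}(s)$ is therefore
\begin{equation}\label{eq:sign}
(-1)^{\#\{\beta\in\Psi\,\mid\,\beta(H)>0,\ \beta(X)>0\}}.
\end{equation}

\subsection{Comparison of signs}

\begin{proof}[Proof of Proposition \ref{prop:flag}]
On $S_C$ the sign \eqref{eq:sign} has the constant value
\[\epsilon_{\lag p}=(-1)^{\#\{\beta\in-\Psi_C\,\mid\,\beta(H)>0\}}.\]
By Lemma \ref{lem:Borel} and \eqref{eq:AB}, we have $\Phi_C(V_{\mathcal F})=\sum\epsilon_{\lag p}D_{\lag n(\lag p)}^{-1}$ on $S_C$. After clearing denominators, both sides are analytic on $\lag z_0$. So this equality holds on all of $S\cap G'$.

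Let $I=\{\beta\in\Psi_C\mid\beta(X_\gamma)>0\}$. It is non-empty because $\gamma\notin S_C$. The sets $-\Psi_C$ and $\{\beta\in\Psi\mid\beta(X_\gamma)>0\}$ have symmetric difference $I\cup(-I)$. Hence the sign of $D_{\lag n(\lag p)}(\gamma)$ is $(-1)^{e(\lag p)}\epsilon_{\lag p}$, where $e(\lag q_H)=\#\{\beta\in I\mid\beta(H)\ne0\}$. Consequently
\[\Theta(V_{\mathcal F})(\gamma)-\Phi_C(V_{\mathcal F})(\gamma)=\sum_{\lag p\in\mathcal P,\ e(\lag p)\text{ odd}}\frac{2}{|D_{\lag n(\lag p)}(\gamma)|}.\]

Every term is positive, so it remains to show that there is at least one. If $\#I$ is odd, take $H\in\lag a_0$ on which no root in $I$ vanishes. If $\#I$ is even, fix $\beta_0\in I$. Since $\Psi$ is reduced, the elements of $I$ are pairwise non-proportional on $\lag a_0$. So there is an $H\in\lag a_0$ killed by $\beta_0$ and by no other element of $I$. In both cases $e(\lag q_H)$ is odd.
\end{proof}

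\begin{thebibliography}{Hua25}\small

\bibitem[AB68]{AB68} M. F. Atiyah and R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes II}, Ann. of Math. 88 (1968), 451--491.

\bibitem[BC13]{BC13} N. Bergeron and L. Clozel, \emph{Comparaison des exposants \`a l'int\'erieur d'un paquet d'Arthur archim\'edien}, Ann. Inst. Fourier 63 (2013), 113--154.

\bibitem[Bou87]{Bou87} A. Bouaziz, \emph{Sur les caract\`eres des groupes de Lie r\'eductifs non connexes}, J. Funct. Anal. 70 (1987), 1--79.

\bibitem[Cas77]{Cas77} W. Casselman, \emph{Characters and Jacquet modules}, Math. Ann. 230 (1977), 101--105.

\bibitem[Cas89]{Cas89} W. Casselman, \emph{Canonical extensions of Harish-Chandra modules to representations of $G$}, Canad. J. Math. 41 (1989), 385--438.

\bibitem[CM82]{CM82} W. Casselman and D. Mili\v ci\'c, \emph{Asymptotic behavior of matrix coefficients of admissible representations}, Duke Math. J. 49 (1982), 869--930.

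\bibitem[HS83]{HS83} H. Hecht and W. Schmid, \emph{Characters, asymptotics and $\lag n$-homology of Harish-Chandra modules}, Acta Math. 151 (1983), 49--151.

\bibitem[Hua25]{Hua25} C. Huang, \emph{On the twisted Osborne conjecture}, arXiv:2510.09975.

\bibitem[Jan14]{Jan14} F. Januszewski, \emph{Algebraic characters of Harish-Chandra modules}, J. Lie Theory 24 (2014), 1161--1206.

\bibitem[KV95]{KV95} A. W. Knapp and D. A. Vogan, \emph{Cohomological Induction and Unitary Representations}, Princeton University Press, 1995.

\bibitem[Osb72]{Osb72} M. S. Osborne, \emph{Lefschetz formulas on non-elliptic complexes}, thesis, Yale University, 1972.

\bibitem[Rog88]{Rog88} J. D. Rogawski, \emph{Trace Paley--Wiener theorem in the twisted case}, Trans. Amer. Math. Soc. 309 (1988), 215--229.

\bibitem[St68]{St68} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

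\bibitem[Vog79]{Vog79} D. A. Vogan, \emph{Irreducible characters of semisimple Lie groups II}, Duke Math. J. 46 (1979), 805--859.

\bibitem[Wal88]{Wal88} N. R. Wallach, \emph{Real Reductive Groups I}, Academic Press, 1988.

\bibitem[Wal92]{Wal92} N. R. Wallach, \emph{Real Reductive Groups II}, Academic Press, 1992.

\bibitem[XY26]{XY26} J. Xiao and J. Yu, \emph{A proof of Casselman's comparison conjecture}, arXiv:2611.25367.

\end{thebibliography}
\end{document}
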